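# The index of the Eisenstein ideal of Drinfeld modular curves of higher level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pál computed the index of the Eisenstein ideal of the Drinfeld modular curve $X_0(\mathfrak p)$ of prime level. We compute it for $X_0(\mathfrak p^r)$ for every $r$ in odd characteristic, and for the curves $X(\mathfrak n)$ with full level structure at every level and in every characteristic. These formulas include the power of the characteristic $p$. In particular $p$ is never an Eisenstein prime at level $\mathfrak p^2$, which answers a question of Papikian and Wei. For $X_0(\mathfrak n)$ we also determine the index away from $p$ at every level which is not square-free, and away from $2p$ at the other levels.

## 1. Introduction

**Notation 1.1.** Let $q$ be a power of the prime $p$, and put $A=\mathbb F_q[T]$ and $F=\mathbb F_q(T)$. We identify a non-zero ideal $\mathfrak a$ of $A$ with its monic generator and write $|\mathfrak a|=q^{\deg\mathfrak a}$. Throughout, $\mathfrak n=\prod\mathfrak p^{r_\mathfrak p}$ is a proper non-zero ideal, and $\delta$ is the least degree of a prime dividing $\mathfrak n$.

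Let $\mathbb T_0(\mathfrak n)$ be the ring of endomorphisms of the Jacobian $J_0(\mathfrak n)$ of $X_0(\mathfrak n)$ generated by the Hecke operators $T_\mathfrak q$ for primes $\mathfrak q\nmid\mathfrak n$. Its Eisenstein ideal $\mathfrak E_0(\mathfrak n)$ is generated by the elements $T_\mathfrak q-|\mathfrak q|-1$.

Let $X(\mathfrak n)$ be the compactified moduli curve of rank two Drinfeld modules with full level $\mathfrak n$ structure, taken with all its geometric components. The $T_\mathfrak q$ and the diamond operators $\langle\mathfrak q\rangle$, for $\mathfrak q\nmid\mathfrak n$, generate a ring $\mathbb T(\mathfrak n)$ of endomorphisms of its Jacobian. The Eisenstein ideal $\mathfrak E(\mathfrak n)$ is generated by the $T_\mathfrak q-|\mathfrak q|-1$ and the $\langle\mathfrak q\rangle-1$. Both quotient rings are cyclic, and we write
$$\mathbb T_0(\mathfrak n)/\mathfrak E_0(\mathfrak n)=\mathbb Z/I_0(\mathfrak n)\mathbb Z,\qquad \mathbb T(\mathfrak n)/\mathfrak E(\mathfrak n)=\mathbb Z/I(\mathfrak n)\mathbb Z .$$

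Building on [11], Pál showed in Theorem 1.2 of [12] that $I_0(\mathfrak p)$ is the numerator of $(|\mathfrak p|-1)/(q^2-1)$ when $\mathfrak p$ is prime. This is the analogue of a theorem of Mazur [10]. We extend it as follows.

**Theorem 1.2.** *Let $\mathfrak p$ be a prime and $r\geq2$. If $q$ is even, assume that $r\le3$. Then*
$$I_0(\mathfrak p^r)=\frac{|\mathfrak p|^2-1}{q^2-1}\,|\mathfrak p|^{\lceil 3r/2\rceil-3}.$$

**Corollary 1.3.** *For every $q$ and every prime $\mathfrak p$, the number $I_0(\mathfrak p^2)$ is prime to $p$.*

This answers question (b) in the introduction of [14] affirmatively. The Hecke algebra used there also contains $U_\mathfrak p$, but its quotient by the Eisenstein ideal is annihilated by $I_0(\mathfrak p^2)$. For full level structure no hypothesis is needed:

**Theorem 1.4.** *For every $q$ and every $\mathfrak n$ we have*
$$I(\mathfrak n)=\frac{|SL_2(A/\mathfrak n)|}{(q^2-1)\,q^{\delta}}.$$

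Theorem 1.2 is part of a result on $X_0(\mathfrak n)$ for arbitrary $\mathfrak n$. Let $\mathfrak c$ be the product of the primes $\mathfrak p$ with $r_\mathfrak p$ odd, and put
$$M(\mathfrak n)=\frac{\prod_{\mathfrak p|\mathfrak n}(|\mathfrak p|^2-1)}{q^2-1},\qquad P(\mathfrak n)=\prod_{\mathfrak p^2|\mathfrak n}|\mathfrak p|^{\lfloor 3r_\mathfrak p/2\rfloor-2}.$$
Put $Q(\mathfrak n)=1$ if $p$ is odd, and $Q(\mathfrak n)=\prod_{\mathfrak p|\mathfrak n}|\mathfrak p|^{\lfloor r_\mathfrak p/4\rfloor}$ if $p=2$.

**Theorem 1.5.**

(i) *If $\mathfrak n$ is not square-free, the prime-to-$p$ part of $I_0(\mathfrak n)$ is $M(\mathfrak n)$.*

(ii) *Let $\mathfrak n$ be a product of $s\geq2$ distinct primes, and put $g=\gcd_{\mathfrak p|\mathfrak n}(|\mathfrak p|+1)$. Up to powers of $2$ and $p$, the number $I_0(\mathfrak n)$ is $M(\mathfrak n)/g$ if $s$ is odd, and $M(\mathfrak n)/((q-1)g)$ if $s$ is even.*

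(iii) *For every $\mathfrak n$, the $p$-part of $I_0(\mathfrak n)$ divides $P(\mathfrak n)|\mathfrak c|q^{-\delta}$ and is a multiple of $P(\mathfrak n)Q(\mathfrak n)^{-1}\min(1,|\mathfrak c|q^{-\delta})$.*

The bounds in (iii) agree when $Q(\mathfrak n)=1$ and $\deg\mathfrak c\le\delta$. For odd $q$ this includes all squares and all prime powers. Together with (i), this gives Theorem 1.2. One would like a formula for $I_0(\mathfrak n)$ at all levels in terms of the degrees and exponents of the prime factors of $\mathfrak n$. No such formula exists:

**Theorem 1.6.** *Let $q=2$ and let $\mathfrak p$ be a prime of degree three. Then exactly one of $I_0(T\mathfrak p)$ and $I_0((T+1)\mathfrak p)$ is even.*

So Theorem 4.5 of [12], by which $p$ is not an Eisenstein prime for the new quotient of $J_0(\mathfrak n)$ at square-free level, does not extend to the whole Jacobian. We leave open the exact $p$-part of $I_0(\mathfrak n)$ when the bounds in (iii) differ, and the power of $2$ in (ii).

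The closest earlier work at composite level is due to Papikian–Wei and to Ho. Papikian and Wei treat products of two primes in [13]. In [14] they compute the quotient by the Eisenstein ideal when $\deg\mathfrak n=3$; in particular $I_0(T^3)=q^2$ and $I_0(T^2(T-1))=q(q^2-1)$. They also show there that $p$ is an Eisenstein prime whenever $\mathfrak n$ is neither square-free nor the square of a prime. Eisenstein harmonic cochains modulo powers of primes $l\nmid q(q-1)$ are analysed in [15] for square-free levels and in [7] for prime powers. By a theorem of Ho recalled in [7], the rational cuspidal divisor class group of $X_0(\mathfrak p^r)$ has exponent $|\mathfrak p|^{r-1}M(\mathfrak p)$ for $r\geq3$. The index in Theorem 1.2 is larger than this once $r\geq5$.

Our upper bound comes from two explicit relations among Hecke operators. One expresses that twisted $L$-functions are polynomials. The other is quadratic, and is obtained by eliminating the root number from the functional equation. The lower bounds adapt two known ideas: Eisenstein congruences from the mass formula, as in Martin [9], and Mazur's winding element [10], in the form used by Pál [12] with Teitelbaum's modular symbols [16].

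**Contents 1.7.** The second chapter restates the problem in terms of automorphic representations. The upper bound is proved in the third chapter. In the fourth we use quaternion algebras to prove Theorems 1.4 and 1.5(iii). The fifth chapter uses modular symbols to prove Theorem 1.5(i). The sixth treats square-free levels and proves Theorems 1.5(ii) and 1.6.

## 2. Hecke algebras and depth

**Definition 2.1.** Let $\mathcal H=\mathbb Z[T_\mathfrak q,\langle\mathfrak q\rangle^{\pm1}:\mathfrak q\nmid\mathfrak n]$ be the abstract Hecke algebra. For $\mathfrak a$ prime to $\mathfrak n$, define $T_\mathfrak a\in\mathcal H$ by multiplicativity on coprime ideals and by
$$\sum_{i\geq0}T_{\mathfrak q^i}X^i=(1-T_\mathfrak qX+|\mathfrak q|\langle\mathfrak q\rangle X^2)^{-1}.$$
Let $\varepsilon:\mathcal H\to\mathbb Z$ be the homomorphism with $\varepsilon(T_\mathfrak q)=|\mathfrak q|+1$ and $\varepsilon(\langle\mathfrak q\rangle)=1$. Let $t\mapsto t^*$ be the involution with $T_\mathfrak q^*=\langle\mathfrak q\rangle^{-1}T_\mathfrak q$ and $\langle\mathfrak q\rangle^*=\langle\mathfrak q\rangle^{-1}$. It preserves $\varepsilon$.

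We say that a cuspidal automorphic representation $\pi$ of $GL_2$ over $F$ is *of Drinfeld type* if it is unramified outside $\mathfrak n\infty$ and $\pi_\infty$ is the Steinberg representation. Its Hecke eigenvalues define $\lambda_\pi:\mathcal H\to\mathbb C$, and its contragredient satisfies $\lambda_{\widetilde\pi}(t)=\lambda_\pi(t^*)$.

For a set $\Pi$ of such representations put $\mathcal J(\Pi)=\bigcap_{\pi\in\Pi}\ker\lambda_\pi$, and let $I(\Pi)\geq0$ be the generator of $\varepsilon(\mathcal J(\Pi))$. If $\Pi\subseteq\Pi'$, then $I(\Pi)$ divides $I(\Pi')$.

Let $\Pi_0(\mathfrak n)$ be the set of representations of Drinfeld type with trivial central character and conductor dividing $\mathfrak n\infty$. Let $\Pi(\mathfrak n)$ be the set of those with a non-zero vector fixed by the principal congruence subgroup of level $\mathfrak n$ of $GL_2(\widehat A)$.

**Theorem (Drinfeld) 2.2.** *We have $\mathbb T_0(\mathfrak n)=\mathcal H/\mathcal J(\Pi_0(\mathfrak n))$ and $\mathbb T(\mathfrak n)=\mathcal H/\mathcal J(\Pi(\mathfrak n))$. Hence $I_0(\mathfrak n)=I(\Pi_0(\mathfrak n))$ and $I(\mathfrak n)=I(\Pi(\mathfrak n))$.*

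*Proof.* By Theorem 2 of [2] (see also section 4 of [6]), the first $l$-adic cohomology of each curve is a semisimple Hecke module with exactly these systems of eigenvalues. Endomorphisms of the Jacobian act faithfully on it. $\square$

**Definition 2.3.** Let $B$ be $M_2(F_\mathfrak p)$ or the quaternion division algebra over $F_\mathfrak p$. The radical $\mathfrak P$ of a hereditary order $\mathfrak A\subset B$ satisfies $\mathfrak P^e=\mathfrak p\mathfrak A$ with $e\in\{1,2\}$. The *depth* $d(\sigma)$ of an irreducible smooth representation $\sigma$ of $B^*$ is the least $j/e$, over all $\mathfrak A$ and all $j\geq0$, such that $1+\mathfrak P^{j+1}$ fixes a non-zero vector of $\sigma$.

**Theorem 2.4.** *The local Jacquet–Langlands correspondence preserves depth. The depth of a representation of $GL_2(F_\mathfrak p)$ is the largest slope (upper ramification break) of its Langlands parameter.*

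*Proof.* See section 2 of [1]. $\square$

**Lemma 2.5.** *Let $\sigma$ be an infinite-dimensional irreducible smooth representation of $GL_2(F_\mathfrak p)$. Let $a(\sigma)$ be its conductor exponent and $b(\sigma)$ the degree of its Euler factor. Let $r\geq2$ and $j\geq1$.*

(i) *We have $a(\sigma)+b(\sigma)\le2+2d(\sigma)$.*

(ii) *If the central character is trivial, then $a(\sigma)\le r$ if and only if $d(\sigma)\le r/2-1$.*

(iii) *The group $1+\mathfrak p^jM_2(A_\mathfrak p)$ fixes a non-zero vector if and only if $d(\sigma)\le j-1$.*

(iv) *If the character $\psi$ is trivial on $1+\mathfrak p^jA_\mathfrak p$, then $d(\sigma\otimes\psi)\le\max(d(\sigma),j-1)$.*

*Proof.* The number $a(\sigma)+b(\sigma)-2$ is the Swan conductor of the parameter, that is, the sum of its two slopes. This gives (i).

If the slopes differ, wild inertia acts through two characters of different slopes, so the determinant is non-trivial. Thus in (ii) both slopes equal $d(\sigma)$. If $d(\sigma)>0$, then $b(\sigma)=0$ and $a(\sigma)=2+2d(\sigma)$. If $d(\sigma)=0$, then $a(\sigma)\le2$. This proves (ii).

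Claim (iii) follows from the definition, because $\mathfrak P^{2j-1}\supset\mathfrak p^jM_2(A_\mathfrak p)$ for the standard Iwahori order. Claim (iv) is clear for the parameters. $\square$

## 3. Relations coming from $L$-functions

**Notation 3.1.** Let $\mathfrak m=\prod_{\mathfrak p|\mathfrak n}\mathfrak p^{m_\mathfrak p}$ with all $m_\mathfrak p\geq2$. Let $\Sigma(\mathfrak m)$ be the set of $\pi$ of Drinfeld type with $d(\pi_\mathfrak p)\le m_\mathfrak p/2-1$ for all $\mathfrak p|\mathfrak n$. By Lemma 2.5,
$$\Pi(\mathfrak n)=\Sigma(\mathfrak n^2),\qquad\Pi_0(\mathfrak n)\subseteq\Sigma\Big(\prod_{\mathfrak p|\mathfrak n}\mathfrak p^{\max(r_\mathfrak p,2)}\Big).\tag{3.1.1}$$

This chapter proves the following bound.

**Theorem 3.2.** *The number $I(\Sigma(\mathfrak m))$ divides*
$$V(\mathfrak m)=M(\mathfrak n)\,q^{-\delta}\prod_{\mathfrak p|\mathfrak n}|\mathfrak p|^{\lceil3m_\mathfrak p/2\rceil-2}.$$

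**Definition 3.3.** Put
$$n=\deg\mathfrak m-3,\qquad\mathfrak d=\prod_{\mathfrak p|\mathfrak n}\mathfrak p^{\lfloor m_\mathfrak p/2\rfloor},\qquad H=(A/\mathfrak d)^*/\mathbb F_q^*.$$
We regard a character $\psi$ of $H$ as the idele class character which is trivial on $F_\infty^*$ and has value $\psi(\mathfrak q)$ on a uniformizer at each $\mathfrak q\nmid\mathfrak n$. Extend $*$ to the group ring $\mathcal H[H]$ by $[h]^*=[h^{-1}]$. Define $C_k\in\mathcal H[H]$ by $C_k=0$ for $k<0$ and
$$\Theta(u)=\sum_kC_ku^k=\frac1{1-u}\sum_{(\mathfrak a,\mathfrak n)=1}T_\mathfrak a[\mathfrak a]u^{\deg\mathfrak a}.$$
For sequences $x=(x_k)$ and $y=(y_k)$ indexed by $\mathbb Z$, put
$$\{x,y\}=x_{n-\delta+2}\,y_{\delta-1}-q^2x_{n-\delta+1}\,y_{\delta-2}.$$

**Lemma 3.4.** *Let $L,L'\in\mathbb C(u)$, with $L'$ regular at $0$, satisfy $L(u)=cu^{n_0}L'(1/(q^2u))$ for some $c\in\mathbb C$ and $n_0\in\mathbb Z$. For $\mathfrak p|\mathfrak n$ let $G_\mathfrak p$ and $G'_\mathfrak p$ be polynomials with constant term $1$. Assume that*
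$$e=n-n_0-\sum_{\mathfrak p|\mathfrak n}\deg G_\mathfrak p\cdot\deg\mathfrak p$$
*is either $0$ or at least $\delta$. Let $\sum x_ku^k$ be the expansion of $L(u)\prod G_\mathfrak p(u^{\deg\mathfrak p})$ at $u=\infty$. Let $\sum y_ku^k$ be the expansion of $L'(u)\prod G'_\mathfrak p(u^{\deg\mathfrak p})$ at $u=0$. Then $x_k=0$ for $k>n$, and $\{x,y\}=0$.*

*Proof.* Write $\widetilde G_\mathfrak p(X)=X^{\deg G_\mathfrak p}G_\mathfrak p(1/X)$. Then
$$\sum_ix_{n-i}u^i=c\,u^eL'(u/q^2)\prod\widetilde G_\mathfrak p(u^{\deg\mathfrak p}).$$
This is a power series, which gives the first claim. Modulo $u^\delta$, the factor $u^e$ and every polynomial in $u^{\deg\mathfrak p}$ are constants. So there is a constant $c'$ with $x_{n-i}=c'q^{-2i}y_i$ for every integer $i<\delta$. Taking $i=\delta-2$ and $i=\delta-1$ gives the second claim. $\square$

**Proposition 3.5.** *For each $h\in H$, the coefficient of $[h]$ in $C_k$ for $k>n$, and its coefficient in $\{C,C^*\}$, lie in $\mathcal J(\Sigma(\mathfrak m))$.*

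*Proof.* It suffices to show that $\lambda_\pi\otimes\psi$ kills $C_k$ and $\{C,C^*\}$, for every $\pi\in\Sigma(\mathfrak m)$ and every character $\psi$ of $H$. By Lemma 2.5(iv), $\sigma=\pi\otimes\psi$ lies in $\Sigma(\mathfrak m)$.

Write the complete $L$-function $L(z,\sigma)$ as a function $L(u)$ of $u=q^{-z-1/2}$, and let $L'(u)$ be the corresponding function for $\widetilde\sigma$. By Theorem 11.1 of [8] these are polynomials. They satisfy the functional equation in Lemma 3.4, with $n_0$ equal to the degree of the conductor minus $4$:
$$n_0=\sum_{\mathfrak p|\mathfrak n}a(\sigma_\mathfrak p)\deg\mathfrak p-3.$$
The Euler factor at $\infty$ is $(1-u)^{-1}$. Hence
$$(\lambda_\pi\otimes\psi)(\Theta)=L(u)\prod G_\mathfrak p(u^{\deg\mathfrak p}),\qquad(\lambda_\pi\otimes\psi)(\Theta^*)=L'(u)\prod G'_\mathfrak p(u^{\deg\mathfrak p}),$$
where $G_\mathfrak p$ and $G'_\mathfrak p$ are the inverse Euler factors of $\sigma$ and $\widetilde\sigma$ at $\mathfrak p|\mathfrak n$. Here
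$$e=\sum_{\mathfrak p|\mathfrak n}\big(m_\mathfrak p-a(\sigma_\mathfrak p)-b(\sigma_\mathfrak p)\big)\deg\mathfrak p,$$
and each bracket is a non-negative integer by Lemma 2.5(i). A polynomial has the same expansion at $0$ and at $\infty$, so Lemma 3.4 gives the claim. $\square$

**Proposition 3.6.** *Put $\mathbf e=|H|^{-1}\sum_{h\in H}[h]$ and*
$$\rho=\frac{\prod_{\mathfrak p|\mathfrak n}(1-|\mathfrak p|^{-1})(1-|\mathfrak p|^{-2})}{(1-q^{-1})(1-q^{-2})}.$$
*Then in $\mathbb Z[H]$ we have*
$$\varepsilon(C_k)=\rho q^{2k}\mathbf e\quad(k>n),\qquad\varepsilon(\{C,C^*\})=\rho q^{2n-\delta+3}\,\frac{q^\delta-1}{q-1}\,\mathbf e.$$

*Proof.* We apply each character $\psi$ of $H$. Let $\mathfrak f=\prod\mathfrak p^{f_\mathfrak p}$ be its conductor, and let $L(\psi,u)$ be its complete $L$-function in the variable $u=q^{-z}$. Put $L_\psi(u)=(1-qu)L(\psi,u)L(\psi,qu)$. Comparing Euler products gives
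$$(\varepsilon\otimes\psi)(\Theta)=L_\psi(u)\prod_{\mathfrak p|\mathfrak n,\ \mathfrak p\nmid\mathfrak f}\big(1-\psi(\mathfrak p)u^{\deg\mathfrak p}\big)\big(1-\psi(\mathfrak p)|\mathfrak p|u^{\deg\mathfrak p}\big).$$
The same expression with $\psi^{-1}$ in place of $\psi$ is $(\varepsilon\otimes\psi)(\Theta^*)$.

The functional equation $L(\psi,u)=cu^{\deg\mathfrak f-2}L(\psi^{-1},1/(qu))$ shows that $L_\psi$ and $L_{\psi^{-1}}$ satisfy the equation in Lemma 3.4 with $n_0=2\deg\mathfrak f-3$. Moreover
$$e=\sum_{\mathfrak p|\mathfrak n}\big(m_\mathfrak p-2\max(f_\mathfrak p,1)\big)\deg\mathfrak p,$$
and again each bracket is non-negative. If $\psi\neq1$, then $\psi$ is ramified and $L_\psi$ is a polynomial. So $\varepsilon\otimes\psi$ kills both elements.

For $\psi=1$ the series is
$$\sum_ky_ku^k=\frac{\prod_{\mathfrak p|\mathfrak n}(1-u^{\deg\mathfrak p})(1-(qu)^{\deg\mathfrak p})}{(1-u)(1-qu)(1-q^2u)}.$$
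This function is $\rho/(1-q^2u)$ plus a polynomial. Its expansion at $\infty$ therefore has coefficients $x_k=y_k-\rho q^{2k}$ for all $k\in\mathbb Z$. By Lemma 3.4 we get $y_k=\rho q^{2k}$ for $k>n$, and
$$\{y,y\}=\{y-x,y\}=\rho q^{2(n-\delta+2)}(y_{\delta-1}-y_{\delta-2}).$$
The last factor is the coefficient of $u^{\delta-1}$ in $(1-qu)^{-1}(1-q^2u)^{-1}$, namely $q^{\delta-1}(q^\delta-1)/(q-1)$. $\square$

*Proof of Theorem 3.2.* Since $|H|=|\mathfrak d|\prod(1-|\mathfrak p|^{-1})/(q-1)$, we have
$$\frac{\rho q^{2n+2}}{|H|}=\frac{|\mathfrak m|^2\prod(1-|\mathfrak p|^{-2})}{q(q^2-1)|\mathfrak d|}=q^{\delta-1}V(\mathfrak m).$$
Apply Propositions 3.5 and 3.6 to the coefficient of $[1]$ in $C_{n+1}$ and in $\{C,C^*\}$. They show that $I(\Sigma(\mathfrak m))$ divides both
$$q^{\delta-1}V(\mathfrak m)\qquad\text{and}\qquad\frac{q^\delta-1}{q-1}V(\mathfrak m).$$
The greatest common divisor of these two numbers is $V(\mathfrak m)$. $\square$

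## 4. Definite quaternion algebras

**Notation 4.1.** Fix a prime $\mathfrak p_0|\mathfrak n$. Let $D$ be the quaternion algebra over $F$ ramified exactly at $\mathfrak p_0$ and $\infty$, let $\nu$ be its reduced norm, and let $\mathcal O\subset D$ be a maximal $A$-order. Let $K=\prod K_\mathfrak q$ be an open subgroup of $\widehat{\mathcal O}^*$ with $K_\mathfrak q=\mathcal O_\mathfrak q^*$ for $\mathfrak q\nmid\mathfrak n$. Put
$$Y_K=D^*\backslash\widehat D^*/K,\qquad H_K=F^*\backslash\widehat F^*/\nu(K)=\widehat A^*/\mathbb F_q^*\nu(K).$$
Both are finite, and $\nu:Y_K\to H_K$ is surjective. For $y\in Y_K$ let $w(y)=|D^*\cap yKy^{-1}|$. The mass formula (see [3] for $K=\widehat{\mathcal O}^*$; the mass is proportional to the index) states that
$$\operatorname{mass}(K):=\sum_{y\in Y_K}\frac1{w(y)}=\frac{|\mathfrak p_0|-1}{(q-1)(q^2-1)}\,[\widehat{\mathcal O}^*:K].$$

The ring $\mathcal H$ acts on functions on $Y_K$ and preserves the integer-valued ones. Give the complex functions the inner product with weights $1/w(y)$. They form the orthogonal sum of the lines spanned by $\psi\circ\nu$, for the characters $\psi$ of $H_K$, and of the $K$-fixed vectors of certain infinite-dimensional automorphic representations trivial on $D_\infty^*$. By Theorem 14.4 of [8] these representations transfer to cuspidal representations of Drinfeld type. Let $\Pi_K$ be the set of the transfers.

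**Proposition 4.2.** *The number $I(\Pi_K)$ is an integer multiple of $\operatorname{mass}(K)/|H_K|$.*

*Proof.* Grade $\mathcal H$ by $H_K$, giving $T_\mathfrak q$ the class of a uniformizer at $\mathfrak q$ and $\langle\mathfrak q\rangle$ the square of that class. Let $t\in\mathcal J(\Pi_K)$ have homogeneous components $t_h$. The set $\Pi_K$ is stable under twisting by characters $\psi$ of $H_K$, and
$$\lambda_{\pi\otimes\psi}(t)=\sum_h\psi(h)\lambda_\pi(t_h).$$
Hence each $t_h$ lies in $\mathcal J(\Pi_K)$.

The operator $t_h$ multiplies $\psi\circ\nu$ by $\psi(h)\varepsilon(t_h)$, and it kills the orthogonal complement of these functions. So the characteristic function $1_y$ of a point satisfies
$$(t_h1_y)(x)=\frac{\varepsilon(t_h)}{w(y)\operatorname{mass}(K)}\sum_\psi\psi\big(h\,\nu(x)\,\nu(y)^{-1}\big).$$
The left side is an integer, and the sum equals $|H_K|$ for a suitable $x$. Thus each $\varepsilon(t_h)$ is a multiple of $\operatorname{mass}(K)/|H_K|$, and so is $\varepsilon(t)$. $\square$

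*Proof of Theorem 1.4.* The claimed value is $V(\mathfrak n^2)$, so $I(\mathfrak n)$ divides it by (3.1.1) and Theorem 3.2.

For the converse choose $\mathfrak p_0$ of degree $\delta$. For $\mathfrak p|\mathfrak n$ write $r=r_\mathfrak p$. Put $K_\mathfrak p=1+\mathfrak p^rM_2(A_\mathfrak p)$ if $\mathfrak p\neq\mathfrak p_0$. Put $K_{\mathfrak p_0}=1+\mathfrak P^{2r-1}$, where $\mathfrak P$ is the radical of $\mathcal O_{\mathfrak p_0}$. By Theorem 2.4 we have $\Pi_K\subseteq\Sigma(\mathfrak n^2)=\Pi(\mathfrak n)$.

In both cases $\nu(K_\mathfrak p)=1+\mathfrak p^rA_\mathfrak p$, so $|H_K|=|(A/\mathfrak n)^*|/(q-1)$. At $\mathfrak p=\mathfrak p_0$ we have
$$(|\mathfrak p|-1)[\mathcal O_\mathfrak p^*:K_\mathfrak p]=(|\mathfrak p|-1)(|\mathfrak p|^2-1)|\mathfrak p|^{4r-4}=\frac{|GL_2(A/\mathfrak p^r)|}{|\mathfrak p|}.$$
Therefore $\operatorname{mass}(K)/|H_K|=|SL_2(A/\mathfrak n)|/((q^2-1)q^\delta)$, and Proposition 4.2 applies. $\square$

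*Proof of Theorem 1.5(iii).* For $m_\mathfrak p=\max(r_\mathfrak p,2)$ we have $V(\mathfrak m)=M(\mathfrak n)P(\mathfrak n)|\mathfrak c|q^{-\delta}$. So by (3.1.1) and Theorem 3.2,
$$I_0(\mathfrak n)\ \text{ divides }\ M(\mathfrak n)P(\mathfrak n)|\mathfrak c|q^{-\delta}.\tag{4.2.1}$$

For the lower bound choose $\mathfrak p_0|\mathfrak c$ if $\mathfrak c\neq1$, and choose $\mathfrak p_0$ of degree $\delta$ otherwise. Let $\mathfrak p|\mathfrak n$ and $r=r_\mathfrak p$. If $r=1$, put $K_\mathfrak p=\mathcal O_\mathfrak p^*$. If $r\geq2$ there are two cases.

* If $r$ is even and $\mathfrak p\neq\mathfrak p_0$, put $K_\mathfrak p=A_\mathfrak p^*(1+\mathfrak p^{r/2}M_2(A_\mathfrak p))$. The $p$-part of its index in $\mathcal O_\mathfrak p^*$ is $|\mathfrak p|^{3r/2-2}$.
* Otherwise put $K_\mathfrak p=A_\mathfrak p^*(1+\mathfrak P^{r-1})$. Here $\mathfrak P$ is the radical of $\mathcal O_\mathfrak p$ if $\mathfrak p=\mathfrak p_0$, and of an Iwahori order in $\mathcal O_\mathfrak p$ if not. The group $1+\mathfrak P$ is a Sylow pro-$p$ subgroup of $\mathcal O_\mathfrak p^*$. Its subgroup $1+\mathfrak P^{r-1}$ has index $|\mathfrak p|^{2r-4}$ and meets the centre in $1+\mathfrak p^{\lfloor r/2\rfloor}A_\mathfrak p$. So the $p$-part of the index of $K_\mathfrak p$ is $|\mathfrak p|^{\lceil3r/2\rceil-3}$.

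It follows that the $p$-part of $\operatorname{mass}(K)$ is $P(\mathfrak n)$ if $\mathfrak c\neq1$, and $P(\mathfrak n)q^{-\delta}$ if $\mathfrak c=1$.

In both cases $\nu(K_\mathfrak p)$ is generated by the squares of units and by $1+\mathfrak p^{\lfloor r/2\rfloor}A_\mathfrak p$. Its index in $A_\mathfrak p^*$ is $2$ if $p$ is odd, and $|\mathfrak p|^{\lfloor r/4\rfloor}$ if $p=2$. So the $p$-part of $|H_K|$ is $Q(\mathfrak n)$.

Since $K\supset\widehat A^*$, the members of $\Pi_K$ have trivial central character. Their conductor exponent at $\mathfrak p$ is at most $r_\mathfrak p$. This is clear if $r_\mathfrak p=1$, and follows from Theorem 2.4 and Lemma 2.5(ii) otherwise. Thus $\Pi_K\subseteq\Pi_0(\mathfrak n)$, and Proposition 4.2 gives the lower bound. $\square$

## 5. Modular symbols

**Notation 5.1.** Write $\Gamma=\Gamma_0(\mathfrak n)$, $\mathcal J=\mathcal J(\Pi_0(\mathfrak n))$, $I_0=I_0(\mathfrak n)$ and $M=M(\mathfrak n)$. By (4.2.1), $I_0\neq0$. For rational numbers, $x\sim y$ means $x=\pm p^jy$ for some $j\in\mathbb Z$.

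Let $\mathcal M$ be the space of $\mathbb Q$-valued $\Gamma$-invariant harmonic cochains on the Bruhat–Tits tree of $PGL_2(F_\infty)$, as in chapter 3 of [12]. Let $\mathcal M_!$ be its cuspidal subspace. The ring $\mathcal H$ acts on both with $\langle\mathfrak q\rangle=1$, and the annihilator of $\mathcal M_!$ is $\mathcal J$ (section 4 of [6]).

Let $e(k,x)$ be the edge represented by $\left(\begin{smallmatrix}T^{-k}&x\\0&1\end{smallmatrix}\right)$, and put $\tau_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. Up to orientation every edge is some $e(k,x)$. Let $\eta$ be the character of $F_\infty/A$ which applies a fixed non-trivial character of $\mathbb F_q$ to the coefficient of $T^{-1}$. Every $f\in\mathcal M$ has a Fourier expansion (section 2 of [4], or of [15])
$$f(e(k+2,x))=q^{-k}\Big(a_0(f)+\sum_{0\neq m\in A,\ \deg m\le k}a_m(f)\,\eta(mx)\Big).$$
The coefficient $a_m(f)$ depends only on the ideal $(m)$, and $a_\mathfrak a(f)=a_1(T_\mathfrak af)$ for $\mathfrak a$ prime to $\mathfrak n$. Taking $k=0$ gives $qa_1(f)=f(e(2,0))-f(e(2,T^{-1}))$.

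**Definition 5.2.** Let $\mathcal M'$ be the space of $f\in\mathcal M$ with $(T_\mathfrak q-|\mathfrak q|-1)f\in\mathcal M_!$ for all $\mathfrak q\nmid\mathfrak n$. For such $f$ and for $t,t'\in\mathcal J$ we have $\varepsilon(t')tf=tt'f=\varepsilon(t)t'f$. So there is a unique $\kappa(f)\in\mathbb Q$ with
$$a_1(tf)=\kappa(f)\varepsilon(t)\qquad(t\in\mathcal J).$$
We also use the annihilator operator of Atkin and Lehner (compare [15]):
$$f^\circ(e)=\sum_{\mathfrak r|\mathfrak n}\frac{\mu(\mathfrak r)}{|\mathfrak r|}\sum_{b\bmod\mathfrak r}f(\tau_{b/\mathfrak r}e),$$
where $\mu$ is the Möbius function. The Fourier expansion of $f^\circ$ consists of those terms of the expansion of $f$ for which $m$ is prime to $\mathfrak n$.

**Lemma 5.3.**

(i) *If $f\in\mathcal M'$ is integer-valued, then $I_0\kappa(f)\in\mathbb Z[1/p]$.*

(ii) *There is an $f\in\mathcal M'$ such that $\kappa(f)=1/I_0$ and $f^\circ$ has values in $\mathbb Z[1/p]$.*

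(iii) *For $f\in\mathcal M'$ and large $k$ we have $f^\circ(e(k,0))\sim M\kappa(f)\prod_{\mathfrak p|\mathfrak n}(|\mathfrak p|-1)$.*

*Proof.* For (i), take $t\in\mathcal J$ with $\varepsilon(t)=I_0$ and note that $tf$ is integer-valued.

For (ii), let $\mathfrak p|\mathfrak n$ and let $\Delta$ be the Drinfeld discriminant. By section 2 of [5], a multiple $E\in\mathcal M$ of the van der Put derivative of $\Delta(z)/\Delta(\mathfrak pz)$ satisfies $a_1(E)=1$ and $tE=\varepsilon(t)E$ for all $t\in\mathcal H$. Lift the map $\mathbb T_0(\mathfrak n)\to\mathbb Z/I_0\mathbb Z$ to a linear form $\mathbb T_0(\mathfrak n)\to\mathbb Z$. Newforms have $a_1\neq0$, so the pairing $(t,f_0)\mapsto a_1(tf_0)$ between $\mathbb T_0(\mathfrak n)\otimes\mathbb Q$ and $\mathcal M_!$ has no left kernel. Our linear form is therefore $t\mapsto a_1(tf_0)$ for some $f_0\in\mathcal M_!$.

Put $f=(E-f_0)/I_0$. Then $\kappa(f)=1/I_0$, and $a_\mathfrak a(f)\in\mathbb Z$ for $\mathfrak a$ prime to $\mathfrak n$. The sums $\sum_{c\in\mathbb F_q^*}\eta(cmx)$ are integers, so $f^\circ$ has values in $\mathbb Z[1/p]$.

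For (iii), let $t_k$ be the sum of the $T_\mathfrak a$ with $\mathfrak a$ prime to $\mathfrak n$ and $\deg\mathfrak a\le k$. This is the sum of the coefficients of $C_k$. By Propositions 3.5 and 3.6, for large $k$ we have $t_k\in\mathcal J$ and $\varepsilon(t_k)=\rho q^{2k}$. Hence
$$f^\circ(e(k+2,0))=(q-1)q^{-k}a_1(t_kf)=(q-1)q^k\rho\,\kappa(f).$$
Finally $(q-1)\rho\sim M\prod(|\mathfrak p|-1)$. $\square$

**Definition 5.4.** For distinct $a,b\in\mathbb P^1(F)$ let $i_{ab}$ be the cochain which is $1$ on the edges of the geodesic from $a$ to $b$, is $-1$ on their reverses, and is $0$ elsewhere. Following [16] and chapter 5 of [12], put
$$[a,b](e)=\sum_{\gamma\in\Gamma/\mathbb F_q^*}i_{ab}(\gamma e).$$
The quotient of the tree by $\Gamma$ is a finite graph with one half-line attached for each cusp. So the sum is finite, and $[a,b]$ is an integer-valued element of $\mathcal M$.

Let $e$ be an edge pointing towards $x\in\mathbb P^1(F)$ and far enough out along a half-line ending at $x$. Let $w(e)$ be the order of its stabilizer in $\Gamma/\mathbb F_q^*$. Then
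$$[a,b](e)=w(e)\,(1_{x\in\Gamma b}-1_{x\in\Gamma a}).\tag{5.4.1}$$
The diagonal matrices in $\Gamma$ preserve $i_{0\infty}$. Hence $f_\infty=[0,\infty]/(q-1)$ is also integer-valued.

**Proposition 5.5.**

(i) *If $\mathfrak n$ is not square-free, then $f_\infty\in\mathcal M'$ and $M\kappa(f_\infty)\sim1$.*

(ii) *If $\mathfrak n$ is square-free and $\mathfrak p|\mathfrak n$, then $f_\infty$ and $[0,1/\mathfrak p]$ lie in $\mathcal M'$, and*
$$M\kappa(f_\infty)\sim|\mathfrak n|-\mu(\mathfrak n),\qquad M\kappa([0,1/\mathfrak p])\sim(q-1)(|\mathfrak p|+1).$$

*Proof.* Call the greatest common divisor of $\mathfrak n$ and the denominator of $x\in\mathbb P^1(F)$ the height of $x$. It is constant on $\Gamma$-orbits. It determines the orbit if it is $1$ or $\mathfrak n$, and it always does so if $\mathfrak n$ is square-free.

We have $T_\mathfrak q[a,b]=\sum_h[ha,hb]$, where $h$ runs through the usual $|\mathfrak q|+1$ upper triangular matrices of determinant $\mathfrak q$. These matrices preserve the height. So by (5.4.1) all the cochains in the statement lie in $\mathcal M'$.

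In the definition of $f^\circ$, group the fractions $b/\mathfrak r$ by their exact denominator $\mathfrak s$. This gives
$$f^\circ(e(k,0))=\prod_{\mathfrak p|\mathfrak n}(1-|\mathfrak p|^{-1})\sum_{\mathfrak s|\mathfrak n}\frac{\mu(\mathfrak s)}{|(A/\mathfrak s)^*|}\sum_{b\in(A/\mathfrak s)^*}f(e(k,b/\mathfrak s)).$$
By Lemma 5.3(iii), for large $k$ the sum over $\mathfrak s$ is $\sim M\kappa(f)$.

For large $k$ the edge $e(k,b/\mathfrak s)$ is far out on a half-line ending at $b/\mathfrak s$, and points away from that end. The stabilizer of $e(k,0)$ in $\Gamma$ consists of the lower triangular matrices in $\Gamma$ whose lower left entry has degree less than $k$. So $w(e(k,0))=(q-1)q^k/|\mathfrak n|$.

If $\mathfrak n$ is not square-free, no square-free $\mathfrak s$ equals $\mathfrak n$. By (5.4.1) only $\mathfrak s=1$ then contributes for $f_\infty$, and (i) follows.

Let $\mathfrak n$ be square-free. There is an Atkin–Lehner matrix $\left(\begin{smallmatrix}\mathfrak s&-b\\\mathfrak nc&\mathfrak sd\end{smallmatrix}\right)$ of determinant $\mathfrak s$. It normalizes $\Gamma$ and maps $b/\mathfrak s$ to $0$ with derivative $\mathfrak s$. So for large $k$ it maps $e(k,b/\mathfrak s)$ to $e(k-\deg\mathfrak s,0)$, and
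$$w(e(k,b/\mathfrak s))=(q-1)q^k/|\mathfrak n\mathfrak s|.$$
If $x$ has height $\mathfrak s\neq1$, then (5.4.1) gives
$$M\kappa([0,x])\sim(q-1)\big(1-\mu(\mathfrak s)/|\mathfrak s|\big).$$
Take $x=\infty$ and $x=1/\mathfrak p$. $\square$

*Proof of Theorem 1.5(i).* By Lemma 5.3(i) and Proposition 5.5(i), $M$ divides $I_0$. By (4.2.1) the quotient is a power of $p$. $\square$

This also completes the proofs of Theorem 1.2 and Corollary 1.3.

## 6. Square-free levels

**Notation 6.1.** Let $\mathfrak n=\mathfrak p_1\cdots\mathfrak p_s$ be square-free with $s\geq2$, and put $R=\mathbb Z[1/(2p)]$. Put $g'=g$ if $s$ is odd, and $g'=(q-1)g$ if $s$ is even. Note that $g$ and $q-1$ are coprime in $R$.

Let $X=\mathbb P^1(A/\mathfrak n)=\prod X_i$, where $X_i=\mathbb P^1(A/\mathfrak p_i)$. Then $R[X]=\bigotimes R[X_i]$. Let $W_i\subset R[X_i]$ be the submodule of elements of degree zero, and put $W=\bigotimes W_i$. We use the elements
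$$v=\bigotimes_i\Big([0]-\frac1{|\mathfrak p_i|}\sum_{b\in A/\mathfrak p_i}[b]\Big),\qquad\omega=\bigotimes_i\sum_{b\in A/\mathfrak p_i}\big([b]-[\infty]\big)$$
of $W$. Let $Z\subset PGL_2(\mathbb F_q)$ be a non-split torus. It is cyclic of order $q+1$. Let $N$ be the sum of its elements in the group ring.

**Lemma 6.2.** *There is a linear form $\phi:W\to R$ which is invariant under the upper triangular subgroup of $PGL_2(\mathbb F_q)$, vanishes on $NW$, and satisfies $\phi(\omega)\sim M/I_0$.*

*Proof.* Take $f$ as in Lemma 5.3(ii) and put $\beta=\left(\begin{smallmatrix}1&0\\0&\mathfrak n\end{smallmatrix}\right)$. The stabilizer of $0\in X$ in $GL_2(A)$ is $\beta^{-1}\Gamma\beta$. So the rule
$$\Phi(e,[\gamma0])=f(\beta\gamma^{-1}e)\qquad(\gamma\in GL_2(A))$$
defines a function $\Phi(e,y)$ which is harmonic in $e$, is linear in $y\in R[X]$, and satisfies $\Phi(\gamma e,\gamma y)=\Phi(e,y)$. Expanding $v$ gives $\Phi(e,v)=f^\circ(\beta e)\in R$.

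The elements $y$ with $\Phi(e,y)\in R$ for all $e$ form a $GL_2(A)$-submodule containing $v$. The group $SL_2(A)$ maps onto $\prod SL_2(A/\mathfrak p_i)$. The operator $1-\tau_1$ sends the $i$-th factor of $v$ to $[0]-[1]$, which generates $W_i$. So this submodule contains $W$.

Put $\phi=\Phi(e(0,0),\cdot)$ on $W$. The upper triangular subgroup fixes $e(0,0)$. The group $Z$ permutes the edges with the same origin as $e(0,0)$ simply transitively. This gives the first two properties.

By harmonicity, for $y\in W$ and $j\geq\deg\mathfrak n$ we have
$$\Phi(e(-j,0),y)=q^{-1}\sum_{b\in A,\ \deg b\le j}\Phi(\tau_be(0,0),y)=q^j\phi(\bar y),$$
where $\bar y$ is the average of the translates of $y$ by $A/\mathfrak n$. The matrix $\iota=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ maps $e(j+1,0)$ to the reverse of $e(-j,0)$. Hence
$$f^\circ(e(j+1+\deg\mathfrak n,0))=\Phi(e(j+1,0),v)=-q^j\phi(\overline{\iota v}).$$
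Computing in each factor gives $\overline{\iota v}=\prod_i\big((1-|\mathfrak p_i|)/|\mathfrak p_i|^2\big)\cdot\omega$. Lemma 5.3(iii) now gives $\phi(\omega)\sim M\kappa(f)=M/I_0$. $\square$

**Lemma 6.3.** *We have $\phi(\omega)\in g'R$.*

*Proof.* We first show that $\phi(\omega)\in gR$. Work modulo a power of an odd prime $l$ which divides $g$. Then $\omega=\bigotimes\mathbf 1_i$, where $\mathbf 1_i$ is the sum of all points of $X_i$ and has degree zero. It is enough to show that $\omega\in NW$. If $l\nmid q+1$, this follows from $N\omega=(q+1)\omega$.

Suppose that $l\mid q+1$. Then every $\mathfrak p_i$ has odd degree, so $Z$ acts freely on $X_i$. Let $z_i$ be the sum of a set of orbit representatives and let $d_i$ be its degree. Then $Nz_i=\mathbf 1_i$ and $(q+1)d_i=0$. Let $\sigma$ generate $Z$, and put
$$y_1=-d_2\sum_{j=0}^qj\sigma^jz_1.$$
The degree of $y_1$ is $-d_1d_2\,q(q+1)/2=0$. Since $(\sigma-1)\sum j\sigma^j=q+1-N$, we have $(\sigma-1)y_1=d_2\mathbf 1_1$. For any $x\in X_2$, the element
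$$y=\mathbf 1_1\otimes(z_2-d_2[x])+y_1\otimes(\sigma^{-1}-1)[x]$$
lies in $W_1\otimes W_2$ and satisfies
$$Ny=\mathbf 1_1\otimes\mathbf 1_2-d_2N(\mathbf 1_1\otimes[x])+N\big((\sigma-1)y_1\otimes[x]\big)=\mathbf 1_1\otimes\mathbf 1_2.$$
Thus $\omega=N(y\otimes\mathbf 1_3\otimes\dots\otimes\mathbf 1_s)$.

It remains to show that $\phi(\omega)\in(q-1)R$ when $s$ is even. For $a,b\in\mathbb P^1(\mathbb F_q)$ put $v_{ab}=\bigotimes_i([a]-[b])$. We have
$$\omega=\sum_{x\in A/\mathfrak n}\bigotimes_i([x]-[\infty]),$$
and $\mathbb F_q^*$ acts freely on the non-zero $x$. So $\phi(\omega)\equiv\phi(v_{0\infty})$ modulo $q-1$.

Since $\phi$ vanishes on $NW$, it kills the sum of all $PGL_2(\mathbb F_q)$-translates of $v_{0\infty}$. Using invariance under the upper triangular subgroup, we get
$$0=\sum_{a\neq b}\phi(v_{ab})=q\big(1+(-1)^s\big)\phi(v_{0\infty})+q(q-1)\phi(v_{01}).$$
For even $s$ this gives $\phi(v_{0\infty})\in(q-1)R$. $\square$

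*Proof of Theorem 1.5(ii).* By Lemmas 6.2 and 6.3 we have $M/I_0\in g'R$. By Lemma 5.3(i) and Proposition 5.5(ii), $M/I_0$ divides both $|\mathfrak n|-(-1)^s$ and $(q-1)g$ in $R$. These two numbers generate $g'R$, because the first is divisible by $g$ and is congruent to $1-(-1)^s$ modulo $q-1$. $\square$

*Proof of Theorem 1.6.* Let $\mathfrak n$ be $T\mathfrak p$ or $(T+1)\mathfrak p$. By lying over, $I_0(\mathfrak n)$ is even if and only if some $\pi\in\Pi_0(\mathfrak n)$ satisfies $\lambda_\pi(T_\mathfrak q)\equiv1$ for all $\mathfrak q\nmid\mathfrak n$, modulo some prime above $2$. For any $\pi\in\Pi_0(\mathfrak n)$, its $L$-function satisfies
$$L(u)\equiv(1-u)^{-1}\prod_\mathfrak q\big(1-\alpha_\mathfrak qu^{\deg\mathfrak q}\big)^{-1}\tag{6.3.1}$$
modulo such a prime. Here $\alpha_\mathfrak q$ is the Hecke eigenvalue if $\pi$ is unramified at $\mathfrak q$, and $\alpha_\mathfrak q=\pm1$ otherwise.

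If all $\alpha_\mathfrak q\equiv1$, then $L(u)\equiv(1-u)^{-1}$, which is not a polynomial. This excludes the conductor $\mathfrak n\infty$, as does Theorem 4.5 of [12]. Conductors of degree less than four do not occur. So only the representations of conductor $\mathfrak p\infty$ matter, and they have $L(u)=1$.

We determine their eigenvalues using Notation 4.1 with $\mathfrak p_0=\mathfrak p$ and $K=\widehat{\mathcal O}^*$. The set $Y_K$ has three elements, with $w=3,1,1$ (see [3]). Let $\mathfrak l$ be a prime of degree one. The matrix $(b_{ij})$ of $T_\mathfrak l$ has non-negative integer entries and row sums $3$, and $b_{ij}/w_i=b_{ji}/w_j$. It is irreducible by strong approximation. After possibly exchanging the last two indices, it is therefore
$$\begin{pmatrix}0&3&0\\1&2-k&k\\0&k&3-k\end{pmatrix},\qquad k\in\{1,2\}.$$
Its characteristic polynomial on the orthogonal complement of the constants is $x^2-2$ for $k=1$, and $x^2+2x-1$ for $k=2$.

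The coefficient of $u$ in $L(u)=1$ gives $\alpha_T+\alpha_{T+1}=-1$. So $k=1$ for exactly one of the two linear primes; call it $\mathfrak l$. The ring $\mathbb T_0(\mathfrak p)$ has rank two and contains $T_\mathfrak l=\sqrt2$, so it is $\mathbb Z[\sqrt2]$. Each $\alpha_\mathfrak q$ is thus $0$ or $1$ modulo $\sqrt2$. Let $\mathcal S$ be the set of primes at which it is $0$. It contains $\mathfrak l$.

The set $\mathcal S$ is finite. Indeed $J_0(\mathfrak p)$ has purely toric reduction at $\infty$, so it is ordinary, and so are almost all of its reductions. At these primes $T_\mathfrak q$ is a $2$-adic unit by the Eichler–Shimura relation. Now (6.3.1) reads
$$\prod_{\mathfrak q\in\mathcal S}(1-u^{\deg\mathfrak q})\equiv1-u,$$
and comparing degrees gives $\mathcal S=\{\mathfrak l\}$. Hence $I_0(\mathfrak n)$ is even exactly when $\mathfrak l|\mathfrak n$. $\square$

## References

[1] A.-M. Aubert, P. Baum, R. Plymen, M. Solleveld, *Depth and the local Langlands correspondence*, Arbeitstagung Bonn 2013, Progr. Math. 319 (2016); arXiv:1311.1606.

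[2] V. G. Drinfeld, *Elliptic modules*, Mat. Sb. 94 (1974), 594–627.

[3] E.-U. Gekeler, *Sur la géométrie de certaines algèbres de quaternions*, Sém. Théor. Nombres Bordeaux (2) 2 (1990), 143–153.

[4] E.-U. Gekeler, *Improper Eisenstein series on Bruhat–Tits trees*, Manuscripta Math. 86 (1995), 367–391.

[5] E.-U. Gekeler, *On the Drinfeld discriminant function*, Compositio Math. 106 (1997), 181–202.

[6] E.-U. Gekeler, M. Reversat, *Jacobians of Drinfeld modular curves*, J. reine angew. Math. 476 (1996), 27–93.

[7] S.-Y. K. Ho, *The rational torsion subgroup of $J_0(\mathfrak p^r)$*, arXiv:2404.00738.

[8] H. Jacquet, R. P. Langlands, *Automorphic forms on $GL(2)$*, Lecture Notes in Math. 114, Springer, 1970.

[9] K. Martin, *The Jacquet–Langlands correspondence, Eisenstein congruences, and integral $L$-values in weight 2*, Math. Res. Lett. 24 (2017); arXiv:1601.03284.

[10] B. Mazur, *Modular curves and the Eisenstein ideal*, Publ. Math. IHÉS 47 (1977), 33–186.

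[11] A. Pál, *On the torsion of the Mordell–Weil group of the Jacobian of Drinfeld modular curves*, Doc. Math. 10 (2005), 131–198.

[12] A. Pál, *On the Eisenstein ideal of Drinfeld modular curves*, Int. J. Number Theory 3 (2007); arXiv:0710.3569.

[13] M. Papikian, F.-T. Wei, *The Eisenstein ideal and Jacquet–Langlands isogeny over function fields*, Doc. Math. 20 (2015), 551–629.

[14] M. Papikian, F.-T. Wei, *On the Eisenstein ideal over function fields*, J. Number Theory 161 (2016); arXiv:1410.8277.

[15] M. Papikian, F.-T. Wei, *The rational torsion subgroups of Drinfeld modular Jacobians and Eisenstein pseudo-harmonic cochains*, Math. Z. 287 (2017); arXiv:1512.00586.

[16] J. Teitelbaum, *Modular symbols for $\mathbb F_q(T)$*, Duke Math. J. 68 (1992), 271–295.
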